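\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist{nosep}

\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\he}{\hookrightarrow_h}
\newcommand*{\sgen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{\mathsf{d}}

\newtheorem{question}{Question}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Largest acylindrical actions of hyperbolic-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

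\begin{document}

\begin{abstract}
We show that the mapping torus of any automorphism of a torsion-free hyperbolic group, or more generally of a toral relatively hyperbolic group, has a largest acylindrical action on a hyperbolic space, and that this space detects Morse geodesics. In particular, these groups are Morse local-to-global. This extends a theorem of Kudlinska--Petyt on free-by-cyclic groups, and is deduced from a combination theorem for acylindrical graphs of groups. We answer a question of theirs by finding a Morse element of a free-by-cyclic group that is not strongly contracting in any Cayley graph. Finally, we construct a stable surface subgroup in a free-by-cyclic group with polynomially growing monodromy, which shows that the quasitree clause of their theorem does not hold.
\end{abstract}
\maketitle

\section{Introduction}

A group that is not hyperbolic may still have many interesting actions on hyperbolic spaces, and one would like to single out a best one. There are two natural things to ask of such an action. The first is that it be the \emph{largest} acylindrical action, meaning that it dominates all the others \cite{ABO}. The second is that it \emph{detect} Morse geodesics, meaning that the Morse quasigeodesics of the group are exactly those that remain quasigeodesics in the hyperbolic space \cite{RST}.

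The action of a mapping class group on its curve graph has both properties, and every hierarchically hyperbolic group has an action of this kind \cite{ABD}. Kudlinska and Petyt \cite{KP} recently went beyond that setting, treating all finitely generated free-by-cyclic groups by coning off their product subgroups. Their construction is an induction on the degree of polynomial growth, and rests on train track representatives of free group automorphisms.

In this paper, we allow the kernel to be any torsion-free hyperbolic group, and we also allow it to have cusps. A group is \emph{toral relatively hyperbolic} if it is torsion-free and hyperbolic relative to finitely many finitely generated abelian subgroups. Examples include torsion-free hyperbolic groups and limit groups; fundamental groups of finite-volume real hyperbolic manifolds virtually have this property. Our main result is the following.

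\begin{theorem}\label{thm:main}
Let $G$ be a group with a finite generating set $S$. Suppose that $G=H\rtimes\Z$, where $H$ is either virtually toral relatively hyperbolic or free of arbitrary rank. There is a finite collection $\cP$ of finitely generated subgroups of $G$, each of the form $A\times\Z$ with $A$ infinite or of the form $\Z^k\rtimes\Z$ with $\Z^k\le H$ and $k\ge2$, such that $X=\Cay(G;S\cup\cP)$ has the following properties.
\begin{enumerate}
\item $X$ is hyperbolic. It is unbounded unless a member of $\cP$ has finite index in $G$.
\item The action of $G$ on $X$ is acylindrical, and it dominates every acylindrical action of $G$ on a hyperbolic space.
\item A quasigeodesic of $G$ is Morse if and only if it is a quasigeodesic in $X$, and the Morse gauge and the constants in $X$ control one another.
\end{enumerate}
\end{theorem}

If $H$ is hyperbolic or free, then every member of $\cP$ is a product. By (2), the space $X$ does not change, up to equivariant quasiisometry, if we conjugate these or enlarge them to bigger products. Hence the case of free $H$ is the first paragraph of \cite[Theorem~1.1]{KP}. Our proof does not use that result.

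When $H$ is torsion-free hyperbolic, Dahmani--Krishna \cite{DK} showed that $G$ is hyperbolic relative to the mapping tori of the maximal polynomially growing subgroups, extending \cite{Ghosh,DL}. Those mapping tori can be the whole of $G$, so the content of Theorem~\ref{thm:main} lies in seeing inside them. As in \cite{KP}, detectability has the following consequences.

\begin{corollary}\label{cor:mltg}
Every group $G$ as in Theorem~\ref{thm:main} is Morse local-to-global. A finitely generated subgroup of $G$ is stable if and only if its orbit maps to $X$ are quasiisometric embeddings.
\end{corollary}

The main ingredient is a combination theorem. Roughly, a \emph{detecting family} is a finite collection of subgroups whose cone-off is hyperbolic and satisfies (2) and (3); see Definition~\ref{def:detecting}.

\begin{theorem}\label{thm:comb}
Let $G$ be a torsion-free group acting acylindrically, cocompactly and without inversions on a simplicial tree. Suppose that every edge stabiliser is finitely generated and has non-trivial centre. If the stabiliser of each vertex $v$ has a detecting family $\cP_v$, then the union of the $\cP_v$ over a set of orbit representatives is a detecting family for $G$.
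\end{theorem}

Neither vertex nor edge groups are required to be undistorted, and edge groups may be loxodromic on one or both sides. Earlier results on graph manifold groups and their relatives \cite{CCS,HRSS,SW} concern the situation where the Bass--Serre tree is itself the desired space. The idea of gluing cone-offs of the vertex groups into a tree of spaces is taken from \cite{KP}. The way we cut up mapping tori follows work on the Farrell--Jones conjecture \cite{BFW,AGH}.

\medskip

Our other two results show that Theorem~\ref{thm:main} is sharp in two respects, already for free-by-cyclic groups. First, \cite[Question~1]{KP} asks whether the Morse geodesics of such a group are strongly contracting in some fixed Cayley graph. The answer is no, and other geometric models do not help.

\begin{theorem}\label{thm:gersten}
Let $G=\sgen{a,b,c,t\mid [a,t]=1,\ btb^{-1}=ta,\ ctc^{-1}=ta^2}\cong F_3\rtimes\Z$ be Gersten's group. The element $b$ is Morse, but it is not strongly contracting for any proper cobounded action of $G$ on a geodesic space.
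\end{theorem}

Morse elements that fail to be strongly contracting for particular generating sets were found in \cite{ACGH,RV}. Our proof exploits the same three conjugate elements that Gersten used to show that $G$ is not CAT(0) \cite{Gersten}.

Second, the December 2025 version of \cite{KP} asserts that if $H$ is free of finite rank and the monodromy grows polynomially, then $X$ is a quasitree \cite[Theorem~1.1]{KP} and the Morse boundary is an $\omega$-Cantor space \cite[Theorem~1.4]{KP}. The following is a counterexample to both assertions; see also Remark~\ref{rem:gap}.

\begin{theorem}\label{thm:surface}
There is a \{f.g.\ free\}-by-cyclic group $G$ with polynomially growing monodromy that has a stable subgroup isomorphic to a closed hyperbolic surface group. The space $X$ is not a quasitree, and the Morse boundary of $G$ contains a circle.
\end{theorem}

A similar phenomenon was observed by Behrstock in a thick Coxeter group \cite{Behrstock}.

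\subsection{Further questions}

We use torsion-freeness to decompose $H$ as a free product, and we only consider automorphisms.

\begin{question}
Does every mapping torus of an injective endomorphism of a hyperbolic group have a detecting family?
\end{question}

Theorem~\ref{thm:surface} suggests a possible replacement for the quasitree statement.

\begin{question}
Suppose that every stable subgroup of a free-by-cyclic group is free. Is $X$ a quasitree?
\end{question}

\section{Preliminaries}

For a generating set $Y$ of a group $G$, we write $\dist_Y$ and $|\cdot|_Y$ for the word metric and word length. If $\cP$ is a collection of subgroups, then $Y\cup\cP$ means $Y\cup\bigcup_{P\in\cP}P$. Two generating sets are \emph{equivalent} if each is bounded in the word metric of the other. The letter $S$ always denotes a finite generating set, which we enlarge when convenient. For $g$ of infinite order, $E_G(g)$ is the commensurator of $\sgen g$. Commensurability never involves conjugation.

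\subsection{Morse quasigeodesics}

A quasigeodesic $\gamma$ is \emph{Morse} with \emph{gauge} $M$ if the $M(K,C)$-neighbourhood of $\gamma$ contains all $(K,C)$-quasigeodesics with endpoints on $\gamma$. An element $g$ is Morse if $n\mapsto g^n$ is a Morse quasigeodesic. Paths are \emph{uniformly Morse} if they share quasigeodesic constants and a gauge. In statements about such paths, \emph{uniform} constants depend only on these data and on the groups and generating sets involved. We use the following standard facts about $\Cay(G;S)$.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Subpaths, bounded perturbations and limits of uniformly Morse paths are uniformly Morse. A uniform quasigeodesic whose endpoints are uniformly close to those of a uniformly Morse path is at uniform Hausdorff distance from it. So are two uniformly Morse lines at finite Hausdorff distance. See \cite[\S2]{Cordes}.
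\item\label{M2} If $V\le G$ is finitely generated, then paths in $V$ that are uniformly Morse in $G$ are uniformly Morse in $V$. Indeed, by \cite[Theorem~1.4]{ADT}, being Morse is quantitatively equivalent to the following condition: for all $C$, every path of length at most $C\dist(x,y)$ joining points $x,y\in\gamma$ comes within some $m(C)$ of the middle of $\gamma|_{[x,y]}$. This passes to $V$ because the inclusion is Lipschitz and uniformly proper.
\item\label{M3} Morse elements have virtually cyclic centralisers. If $G$ is not virtually cyclic, and it is soluble or has a central element of infinite order, then uniformly Morse paths have uniformly bounded length. See \cite[\S3]{DMS} and \cite[\S6]{DS}.
\item\label{M4} If $G$ acts acylindrically on a hyperbolic space, then paths in $\Cay(G;S)$ that map to uniform quasigeodesics in that space are uniformly Morse \cite[Lemma~4.6]{CCS}.
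\end{enumerate}

The next lemma is our substitute for undistortion of edge groups.

\begin{lemma}\label{lem:commuting}
Let $z\in G$ have infinite order, and suppose that $z$ is not Morse. Uniformly Morse paths with both endpoints in the centraliser of $z$ have uniformly bounded length.
\end{lemma}

\begin{proof}
If not, then there are uniformly Morse geodesics $\gamma_n$ from $1$ to elements $p_n$ that commute with $z$, with $|p_n|_S\to\infty$. The geodesic $z\gamma_n$ joins $z$ to $p_nz$, so \ref{M1} gives $D$ such that $\dist_S(\gamma_n(i),z\gamma_n(i))\le D$ for all $n$ and $i$. Let $g_n$ be a middle vertex of $\gamma_n$. After passing to a subsequence, $g_n^{-1}zg_n$ is a fixed element $z'$, and $g_n^{-1}\gamma_n$ converges to a Morse line $\ell$ with $z'\ell$ at finite Hausdorff distance from $\ell$.

By \ref{M1}, the translates of $\ell$ by all powers of $z'$ lie in a single neighbourhood of $\ell$, and hence so does $\sgen{z'}$. Projecting $\sgen{z'}$ to $\ell$ gives a uniformly proper Lipschitz map $\Z\to\Z$, and any such map is a quasiisometry. Thus $z'$ is Morse, and so is its conjugate $z$, which is a contradiction.
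\end{proof}

\subsection{Detecting families}

An action on a metric space is \emph{acylindrical} if for each $\eps$ there are $R$ and $N$ such that, for any two points at distance at least $R$, at most $N$ elements move both by at most $\eps$. We call a generating set $Y$ \emph{acylindrical} if $\Cay(G;Y)$ is hyperbolic and the action on it is acylindrical. In an acylindrical action on a hyperbolic space, every element is elliptic or loxodromic, and $E_G(g)$ is virtually cyclic for loxodromic $g$ \cite{Osin,DGO}. In particular, $E_G(g)$ is then cyclic if $G$ is torsion-free.

A group is \emph{absolutely elliptic} if all its acylindrical actions on hyperbolic spaces have bounded orbits. By \cite[Theorem~1.1, Corollary~1.5]{Osin}, this holds for every group that is not virtually cyclic and has an infinite abelian normal subgroup. It also holds for direct products of two infinite groups \cite[\S7]{Osin}.

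\begin{definition}\label{def:detecting}
A finite collection $\cP$ of absolutely elliptic subgroups of a finitely generated group $G$ is a \emph{detecting family} if $Y=S\cup\cP$ is acylindrical and, for each gauge $M$, there is $\lambda$ such that $\dist_S(x,y)\le\lambda\dist_Y(x,y)$ whenever $x$ and $y$ are joined by an $M$-Morse geodesic.
\end{definition}

This does not depend on $S$. If $\cP$ is detecting and $G$ acts acylindrically on a hyperbolic space $Z$, then $Y$ moves a basepoint of $Z$ a bounded distance. Hence the orbit map $\Cay(G;Y)\to Z$ is Lipschitz, which is what it means for the first action to \emph{dominate} the second. Together with \ref{M1} and \ref{M4}, this shows that every detecting family satisfies (2) and (3) of Theorem~\ref{thm:main}. It also shows that any two detecting families give equivalent generating sets.

\begin{lemma}\label{lem:tracking}
Let $Y\supset S$ be an acylindrical generating set of $G$, and let $\cE$ be a finite collection of loxodromic cyclic subgroups. For each $K$ there is $R$ with the following property. Let $\gamma$ be a path in $\Cay(G;S)$ from $x$ to $y$ that is a $(K,K)$-quasigeodesic for $\dist_Y$, and let $n=\dist_{Y\cup\cE}(x,y)$. There are vertices $x=u_0,\dots,u_n=y$ of $\gamma$ such that, for each $j$, either $\dist_S(u_j,u_{j+1})\le R$, or $u_j$ and $u_{j+1}$ are within $\dist_S$-distance $R$ of a common coset of a member of $\cE$.
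\end{lemma}

\begin{proof}
Let $z_0,\dots,z_n$ be a $\dist_{Y\cup\cE}$-geodesic from $x$ to $y$, and let $u_j$ be a $\dist_Y$-closest vertex of $\gamma$ to $z_j$. Let $\gamma'$ be the subpath between $u_j$ and $u_{j+1}$. If $\dist_Y(z_j,z_{j+1})=1$, then $\gamma'$ has bounded length by hyperbolicity. Otherwise $z_j$ and $z_{j+1}$ lie in a coset $L$ of some $E\in\cE$. As $L$ is quasiconvex, either $\gamma'$ has bounded length or it lies in the $\eps$-neighbourhood of $L$ for $\dist_Y$, where $\eps=\eps(K)$.

In the latter case, let $R_0$ and $N$ be the acylindricity constants for $2\eps$, and let $l$ be an integer with $l/K-K\ge R_0$. We may assume that $\gamma'$ has length at least $l$. Let $p$ be an endpoint of $\gamma'$, let $q$ be the vertex $l$ steps along $\gamma'$ from $p$, and take $p',q'\in L$ that are $\eps$-close to $p,q$ in $\dist_Y$. Put
\[
s=p^{-1}q,\qquad s'=p'^{-1}q',\qquad k=p'^{-1}p.
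\]
There are finitely many possibilities for $s$, because $|s|_S\le l$, and for $s'$, because $s'\in E$ and $|s'|_Y\le l+2\eps$. Moreover, $\dist_Y(k,1)\le\eps$ and $\dist_Y(ks,s')\le\eps$. If $k_1$ and $k_2$ satisfy these two inequalities for the same $(s,s')$, then $k_1^{-1}k_2$ moves $1$ and $s$ by at most $2\eps$. Since $|s|_Y\ge R_0$, there are at most $N$ solutions for each pair $(s,s')$. Thus $k$ lies in a finite set depending only on $K$, which bounds $\dist_S(p,L)$.
\end{proof}

\subsection{Hyperbolically embedded subgroups}

Let $\cH$ be a finite collection of subgroups of $G$, and suppose that $Z\cup\cH$ generates $G$. In $\Cay(G;Z\sqcup\cH)$, each coset of each $H\in\cH$ spans a complete graph of \emph{$H$-edges}; cosets of different members of $\cH$ are regarded as different. One writes $\cH\he(G,Z)$ if this Cayley graph is hyperbolic and, for all $H\in\cH$ and $n$, only finitely many elements of $H$ can be reached from $1$ by a path of length at most $n$ that uses no $H$-edge of the coset $H$ \cite{DGO}.

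\begin{theorem}\label{thm:he}
The following hold.
\begin{enumerate}
\item Let $G$ be torsion-free, let $Y$ be acylindrical, and let $\cE$ be a finite collection of pairwise non-conjugate subgroups $E_G(g)$ with $g$ loxodromic. Then $\cE\he(G,Y)$ and $Y\cup\cE$ is acylindrical. Distinct cosets have uniformly bounded closest-point projections to one another in $\Cay(G;Y)$.
\item If $\cH\he(G,Z)$, the set $Z\cup\cH$ is acylindrical, and $Y_H$ is an acylindrical generating set of $H$ for each $H\in\cH$, then $Z\cup\bigcup_HY_H$ is acylindrical.
\item If $\cH\he(G,Z)$, then there are finite sets $\Omega_H\subset H$ and a constant $K$ with the following property. In any cycle $c$ of $\Cay(G;Z\sqcup\cH)$, the $\cH$-edges that share their coset with no other $\cH$-edge of $c$ have labels of total $\Omega_H$-length at most $K|c|$.
\end{enumerate}
\end{theorem}

Item (1) combines \cite[Corollary~3.11]{AMS} with \cite[Proposition~5.9]{ABO}, applied one subgroup at a time; the statement about projections is the usual geometric separation of axes \cite[\S6]{DGO}. Item (2) is \cite[Theorem~5.20]{ABO}, and (3) is \cite[Lemma~4.11, Theorem~4.24]{DGO}. We need the following consequence of (3).

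\begin{lemma}\label{lem:cutting}
Let $\cH\he(G,Z)$, let $Y_H$ generate $H$ for each $H\in\cH$, and put $Y=Z\cup\bigcup_HY_H$. For an $H$-edge $e$, let $\|e\|$ be the $Y_H$-length of its label. There is $C$ such that, if $p$ is a path in $\Cay(G;Z\sqcup\cH)$ from $x$ to $y$ whose $\cH$-edges $e_1,\dots,e_m$ lie in distinct cosets, then
\[
\sum_i\|e_i\|\,\le\, C\big(|p|+\dist_Y(x,y)\big).
\]
\end{lemma}

\begin{proof}
Let $K'$ be the product of $K$ with the largest $Y_H$-length of an element of any $\Omega_H$. Consider a cycle $c$ in which some $\cH$-edges, lying in distinct cosets, are marked. We claim that
\[
\sum_{e\text{ marked}}\|e\|\,\le\, K'|c|+\sum_{f\text{ unmarked}}\|f\|,
\]
where both sums run over $\cH$-edges. We induct on $|c|$. If no marked edge shares its coset with another $\cH$-edge of $c$, then this is Theorem~\ref{thm:he}(3). Otherwise $c=e\alpha f\beta$, where $e$ is marked and $f$ is an unmarked edge in the same coset. Close up $\alpha$ and $\beta$ using edges $f'$ and $f''$ of that coset, omitting them if they are trivial, and mark these. The cycles $\alpha f'$ and $\beta f''$ are shorter than $c$, their lengths sum to at most $|c|$, and in each of them the marked edges lie in distinct cosets. As $\|e\|\le\|f\|+\|f'\|+\|f''\|$, the claim follows.

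Now close up $p$ by a $\dist_Y$-geodesic, viewed as a path whose $\cH$-edges $f$ have $\|f\|=1$, and mark $e_1,\dots,e_m$.
\end{proof}

\subsection{Splittings of mapping tori}

Let $H$ be toral relatively hyperbolic and let $G=H\rtimes_\phi\Z$. The \emph{height} of an element of $G$ is its image in $\Z$. By the \emph{mapping torus} of a subgroup $B\le H$ we mean a subgroup $B\rtimes\sgen t$ with $t$ of height one.

\begin{lemma}\label{lem:commensurator}
If $t\in G$ has height one, then some power $t^N\ne1$ is central in $E_G(t)$, and $E_G(t)$ has a finite-index subgroup $A\times\sgen{t^N}$ with $A\le H$ finitely generated.
\end{lemma}

\begin{proof}
Comparing heights shows that each element of $E_G(t)$ centralises a non-trivial power of $t$. Hence $E_G(t)=A\rtimes\sgen t$, where $A$ is the periodic subgroup of the automorphism of $H$ induced by $t$. The periodic subgroup of an automorphism of a group hyperbolic relative to slender subgroups is finitely generated, and is the fixed subgroup of a power \cite[\S1.3]{AGH}.
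\end{proof}

In the one-ended case we use the canonical JSJ tree of Guirardel--Levitt \cite[\S\S3--4]{GL15}, refined by the Nielsen--Thurston decomposition of its surface vertices, as in \cite[\S3]{CHHL}.

\begin{proposition}\label{prop:jsj}
Suppose that $H$ is one-ended and non-abelian. After replacing $\phi$ by a power, $G$ acts on a bipartite tree $T$ such that $H\backslash T=G\backslash T$ is finite and the following hold. Each edge $e$ has $H_e\ne1$, and joins a vertex $w$ with $H_w$ finitely generated abelian to a vertex $v$ with $H_v$ non-abelian. Distinct edges at a non-abelian vertex $v$ have trivially intersecting $H$-stabilisers, and $v$ is of one of two types:
\begin{itemize}
\item \emph{rigid}: $G_v$ acts on $H_v$ by inner automorphisms;
\item \emph{pseudo-Anosov}: $H_v$ is the fundamental group of a compact surface, the incident edge groups are its boundary subgroups, and $G_v$ is the mapping torus of a pseudo-Anosov homeomorphism.
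\end{itemize}
\end{proposition}

Suppose instead that $H$ is freely decomposable. Its \emph{Kurosh rank} is the number of factors, including the cyclic ones, in a Grushko decomposition. Proper free factors of $H$ are toral relatively hyperbolic and have smaller Kurosh rank. The next statement is obtained by taking a maximal $\phi$-periodic proper free factor system containing the one-ended factors. The first case is the \emph{sporadic} one. The second is \cite[Corollary~2.3]{DL} together with \cite[Proposition~3.4]{AGH}; see \cite[\S3]{AGH} for both.

\begin{proposition}\label{prop:free-product}
If $H$ is freely decomposable, then one of the following holds after replacing $\phi$ by a power.
\begin{enumerate}
\item The action of $H$ on the Bass--Serre tree of some non-trivial one-edge free splitting extends to an action of $G$ with the same quotient graph.
\item $G$ is hyperbolic relative to the mapping tori of finitely many subgroups of $H$, each of which is a proper free factor or infinite cyclic.
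\end{enumerate}
\end{proposition}

Finally, suppose that a group acts cocompactly on a tree $T$, and that the edges of $T$ are invariantly partitioned into subtrees. Form a bipartite graph $T'$ on the vertices of $T$ and these subtrees, with adjacency given by inclusion. Then $T'$ is a tree, and the action on it is cocompact and without inversions. When edge stabilisers are infinite cyclic, the classes of edges with commensurable stabilisers form subtrees, called \emph{cylinders}, and $T'$ is essentially the \emph{tree of cylinders} of \cite{GL11}. The action on it is acylindrical. Indeed, every segment of length five contains one of the form $v_0,C_1,v_1,C_2,v_2$, and an element fixing this fixes an edge in each of the distinct cylinders $C_1$ and $C_2$, so is trivial.

\section{The acylindrical case}\label{sec:comb}

This section is devoted to the proof of Theorem~\ref{thm:comb}. Let $G$ and its action on a tree $T$ be as in that statement, and let $\mathcal V$ be a set of orbit representatives of vertices. For $v\in\mathcal V$, fix a finite generating set $S_v\subset S$ of $G_v$ and put $Y_v=S_v\cup\cP_v$. Let $Y=S\cup\bigcup_vY_v$. The plan is to cone off more than we should, so that the geometry is that of a tree of spaces with bounded edge spaces, and then to undo the extra coning.

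\subsection{The construction}\label{sh:construction}

An edge group that is not cyclic is absolutely elliptic, as it is torsion-free and has non-trivial centre. Thus an edge group at $v\in\mathcal V$ is either bounded in $\dist_{Y_v}$ or generated by a loxodromic element $g$. Let $\cE_v$ be a set of representatives for the finitely many $G_v$-conjugacy classes of subgroups $E_{G_v}(g)$ that arise in this way.

Let $W=G\times\mathcal V$, with $G$ acting on the first factor, and define $\pi\colon W\to T$ by $\pi(g,v)=gv$. For every vertex $v$ of $T$, the group $G_v$ acts freely and transitively on $W_v=\pi^{-1}(v)$. Translating the Cayley graphs for $S_v$, $Y_v$ and $Y_v\cup\cE_v$, we obtain graphs
\[
\Gamma_v\subset X_v\subset\hat X_v
\]
with vertex set $W_v$, for every $v\in T$. By Theorem~\ref{thm:he}(1), $\hat X_v$ is hyperbolic and $G_v$ acts acylindrically on it. A \emph{line} is a set $gE\times\{v\}$ with $v\in\mathcal V$ and $E\in\cE_v$. The stabiliser of a line is cyclic, acts transitively on it, and contains an edge group. Distinct lines in the same $W_v$ have non-commensurable stabilisers.

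For one edge $e=uv$ in each orbit, join a point of $W_u$ to a point of $W_v$. If $G_e$ is loxodromic on $X_u$, we choose the first point on the line of $W_u$ preserved by $G_e$, and likewise for $v$. The translates of these edges are the \emph{crossing edges}. The endpoints in $W_v$ of the crossing edges over $e$ form a $G_e$-orbit $W_{e,v}$, which either lies in a line or is bounded in $X_v$. After replacing each $Y_v$ by an equivalent generating set, we may assume that $W_{e,v}$ has diameter at most one in $X_v$ in the second case. It then has diameter at most one in $\hat X_v$ in both cases.

Let $\Gamma\subset X\subset\hat X$ be the unions of the respective vertex graphs with the crossing edges. Fix $x_0\in W$. The map $g\mapsto gx_0$, whose quasiinverse is $(g,v)\mapsto g$, identifies these graphs up to equivariant quasiisometry with the Cayley graphs of $G$ for $S$, $Y$ and $Y\cup\bigcup_v\cE_v$.

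We call a line \emph{axial} if, for every vertex $v$ of $T$, each non-trivial element of $G_v$ that preserves the line is loxodromic on $X_v$.

\begin{lemma}\label{lem:axial}
Let $g$ generate the stabiliser of a line $L$.
\begin{enumerate}
\item If $L$ is not axial, then $L$ is bounded in $X$ and $g$ is not Morse in $G$.
\item If $L$ is axial, then $E_G(g)$ is cyclic, and the points of $T$ fixed by non-trivial powers of $g$ form a finite subtree $T_g$. For each vertex $v\in T_g$ there is a unique line $L_v\subset W_v$ whose stabiliser is commensurable with $\sgen g$, and $W_{e,v}\subset L_v$ for every edge $e$ of $T_g$ at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is not axial, then some $g^n\ne1$ is elliptic on some $X_v$, so $g$ has bounded orbits in $X$. If $g$ were Morse in $G$, then $g^n$ would be Morse in $G_v$ by \ref{M2}. It would then be loxodromic on $X_v$, because $\cP_v$ is detecting. This proves (1).

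Suppose that $L$ is axial. The set $T_g$ is the increasing union of the fixed trees of the elements $g^{n!}$, so it is a bounded subtree by acylindricity. It contains an edge. The group $E_G(g)$ preserves $T_g$, so it fixes a vertex $v\in T_g$. There it commensurates a loxodromic element of $G_v$, so it is cyclic.

If $e$ is an edge of $T_g$, then $G_e$ contains a power of $g$, which is loxodromic at both ends of $e$. Hence $G_e$ is cyclic and has finite index in $E_G(g)$. This gives the lines $L_v$. It also shows that two edges of $T_g$ in the same $G$-orbit differ by an element of $E_G(g)$, and that each $E_G(g)$-orbit of such edges is finite. Thus $T_g$ is finite.
\end{proof}

Let $\cE$ be a set of representatives for the conjugacy classes of the groups $E_G(g)$ in Lemma~\ref{lem:axial}(2). Every member of $\cE_v$ is either bounded in $\dist_Y$ or conjugate to a finite-index subgroup of a member of $\cE$, and every member of $\cE$ arises in this way. Therefore $\hat X$ is equivariantly quasiisometric to $\Cay(G;Y\cup\cE)$.

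\subsection{Hyperbolicity and acylindricity}

For $x\in W$ and a vertex $v\in T$, put $\rho_v(x)=\{x\}$ if $x\in W_v$. Otherwise put $\rho_v(x)=W_{e,v}$, where $e$ is the first edge of $[v,\pi x]$. Let
\[
\dist_v(x,y)=\diam_{\hat X_v}\big(\rho_v(x)\cup\rho_v(y)\big),
\]
and write $\hat\dist$ for the metric of $\hat X$.

A path that leaves $W_v$ and returns does so through a single $W_{e,v}$, so it can be shortened in $\hat X$. Hence an $\hat X$-geodesic from $x$ to $y$ consists of one crossing edge over each edge of $[\pi x,\pi y]$, and one $\hat X_v$-geodesic from $\rho_v(x)$ to $\rho_v(y)$ for each vertex $v\in[\pi x,\pi y]$. The latter has length between $\dist_v(x,y)-2$ and $\dist_v(x,y)$. Consequently
\begin{equation}\label{eq:distance}
\hat\dist(x,y)\ \le\ \dist_T(\pi x,\pi y)+\sum_{v\in[\pi x,\pi y]}\dist_v(x,y)\ \le\ 3\,\hat\dist(x,y)+2.
\end{equation}
Note also that $\dist_v(x,y)\le1$ if $v\notin[\pi x,\pi y]$, and that $\dist_v(x,y)\le\hat\dist(x,y)+2$ for all $v$.

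\begin{lemma}\label{lem:hat}
The generating set $Y\cup\cE$ is acylindrical.
\end{lemma}

\begin{proof}
By the description of geodesics, a geodesic triangle in $\hat X$ meets each $\hat X_v$ that it visits in a geodesic bigon or triangle, up to gaps of length one at the corners. The $\hat X_v$ are uniformly hyperbolic, so $\hat X$ is hyperbolic.

Given $\eps$ and $x,y\in W$, let $A$ be the set of elements that move both $x$ and $y$ by at most $\eps$. Since $\pi$ is $1$-Lipschitz and the action on $T$ is acylindrical, there is $R=R(\eps)$ such that $|A|$ is bounded if $\dist_T(\pi x,\pi y)\ge R$. Suppose that $\dist_T(\pi x,\pi y)<R$. By \eqref{eq:distance}, if $\hat\dist(x,y)$ is large enough, then $\dist_v(x,y)$ is as large as we please for some $v$. For $g\in A$ we then have
\[
\dist_{gv}(x,y)\,\ge\,\dist_{gv}(gx,gy)-2\eps-4\,=\,\dist_v(x,y)-2\eps-4\,>\,1.
\]
Hence $gv\in[\pi x,\pi y]$, which leaves at most $R+1$ possibilities for $gv$. If $g,g'\in A$ have $gv=g'v$, then $g^{-1}g'\in G_v$ moves the points of $\rho_v(x)$ and $\rho_v(y)$ by at most $2\eps+2$ in $\hat X_v$. Acylindricity of the action on $\hat X_v$ bounds the number of such elements, and hence bounds $|A|$.
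\end{proof}

\begin{proposition}\label{prop:uncone}
We have $\cE\he(G,Y)$, and $Y$ is acylindrical.
\end{proposition}

\begin{proof}
Fix $E=E_G(g)\in\cE$, and let $\Lambda=\bigcup_{v\in T_g}L_v$, which is $E$-invariant. We define a retraction $r\colon W\to\Lambda$. Given $x\in W$, let $v$ be the vertex of $T_g$ closest to $\pi x$. Choose a point of $\rho_v(x)$, and let $r(x)$ be a closest point to it in $L_v$, measured in $X_v$.

\medskip\noindent\textbf{Claim:} If $x$ and $y$ are adjacent in $X$, or lie on a common line that is not one of the $L_v$, then $\dist_\Gamma(r(x),r(y))$ is uniformly bounded.

\medskip\noindent\emph{Proof of Claim.}
If $xy$ is a crossing edge over an edge of $T_g$, then $r$ fixes $x$ and $y$. Otherwise $\pi x$ and $\pi y$ have the same closest vertex $v\in T_g$. Either $x,y\in W_v$, or $\rho_v(x)\cup\rho_v(y)\subset W_{e,v}$ for an edge $e$ outside $T_g$. In the second case $G_e$ contains no non-trivial power of $g$, so it does not preserve $L_v$. In both cases, $\rho_v(x)\cup\rho_v(y)$ either has diameter at most one in $X_v$ or lies in a line other than $L_v$. Its projection to $L_v$ is therefore uniformly bounded in $X_v$, by Theorem~\ref{thm:he}(1). It is also uniformly bounded in $\Gamma_v$, because the stabiliser of $L_v$ is loxodromic. \hfill$\diamondsuit$\medskip

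Consider an edge from $k$ to $k'$ in $\Cay(G;Y\sqcup\cE)$ that is not an $E$-edge of the coset $E$. If it is a $Y$-edge, then $\dist_X(kx_0,k'x_0)$ is uniformly bounded. Otherwise it lies in a coset $kE'$, and $kx_0$ and $k'x_0$ are uniformly close in $X$ to a line whose stabiliser has finite index in $kE'k^{-1}$. This line is not one of the $L_v$, for otherwise $kE'k^{-1}=E$, which forces $E'=E$ and $k\in E$. By the claim, $\dist_\Gamma(r(kx_0),r(k'x_0))$ is uniformly bounded in both cases.

Fix $x_1\in\Lambda$. For $k\in E$, the claim shows that $r(kx_0)$ is uniformly close in $\Gamma$ to $r(kx_1)=kx_1$. Thus if $k\in E$ is reached from $1$ by at most $n$ edges as above, then $\dist_\Gamma(x_1,kx_1)$ is bounded in terms of $n$. There are finitely many such $k$. With Lemma~\ref{lem:hat}, this proves that $\cE\he(G,Y)$.

Finally, apply Theorem~\ref{thm:he}(2), using a single generator for each member of $\cE$. Adding finitely many elements to $Y$ does not change its equivalence class, so $Y$ is acylindrical.
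\end{proof}

\subsection{Detecting Morse geodesics}

The following completes the proof of Theorem~\ref{thm:comb}.

\begin{proposition}\label{prop:detect}
If $x,y\in G$ are joined by a uniformly Morse geodesic, then $\dist_S(x,y)$ is at most a uniform multiple of $\dist_Y(x,y)$.
\end{proposition}

\begin{proof}
Identify $G$ with $Gx_0\subset W$, and let $\gamma$ be a geodesic of $\Gamma$ from $x$ to $y$. It is uniformly Morse. Let $v_0,\dots,v_n$ be the geodesic of $T$ from $\pi x$ to $\pi y$. For each edge of this geodesic, remove from $\gamma$ the first crossing edge lying over it. What remains is a sequence of subpaths $\gamma_0,\dots,\gamma_n$, with $\gamma_i$ running from $\rho_{v_i}(x)$ to $\rho_{v_i}(y)$.

Fix $i$ and write $v=v_i$. Each excursion of $\gamma_i$ out of $W_v$ has both endpoints in some $W_{e,v}$. Let $z\ne1$ be central in $G_e$; up to conjugacy we need only finitely many such elements. If $z$ is not Morse in $G$, then the excursion has uniformly bounded length by Lemma~\ref{lem:commuting}. If $z$ is Morse, then $G_e$ is cyclic by \ref{M3}, and $W_{e,v}$ is a uniform quasigeodesic of $\Gamma$. In that case the excursion stays uniformly close to $W_{e,v}$ by \ref{M1}.

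Hence $\gamma_i$ lies in a uniform neighbourhood of $W_v$. Since $\Gamma_v\to\Gamma$ is uniformly proper, we can perturb $\gamma_i$ a uniform amount to a path $\gamma_i'$ in $\Gamma_v$ with the same endpoints. By \ref{M2}, $\gamma_i'$ is uniformly Morse in $\Gamma_v$, so it is a uniform quasigeodesic of $X_v$.

Lemma~\ref{lem:tracking} now joins the endpoints of $\gamma_i'$ by at most $\dist_v(x,y)$ steps between vertices of $\gamma_i'$. The two ends of each step are uniformly close in $\Gamma$, either to each other or to a common line. If that line is not axial, then they are uniformly close to each other anyway, by Lemma~\ref{lem:axial}(1) and Lemma~\ref{lem:commuting}. If it is axial, then they are uniformly close to a coset of a member of $\cE$. Thus every step has uniformly bounded length in $\dist_{S\cup\cE}$. Summing over $i$ and using \eqref{eq:distance}, we obtain a uniform $C$ with
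\[
\dist_{S\cup\cE}(x,y)\,\le\, C\dist_{Y\cup\cE}(x,y)\,\le\, C\dist_Y(x,y).
\]

Let $p$ be a geodesic from $x$ to $y$ in $\Cay(G;S\sqcup\cE)$. Its $\cE$-edges $e_1,\dots,e_m$ lie in distinct cosets, and $p$ is also a path in $\Cay(G;Y\sqcup\cE)$. We may assume that $S$ contains a generator of each $E\in\cE$, which we take as $Y_E$. By Proposition~\ref{prop:uncone}, Lemma~\ref{lem:cutting} applies with $Z=Y$ and gives
\[
\dist_S(x,y)\,\le\,|p|+\sum_j\|e_j\|\,\le\, C'\big(|p|+\dist_Y(x,y)\big)\,\le\, C'(C+1)\dist_Y(x,y).\qedhere
\]
\end{proof}

\section{The general case}

To apply Theorem~\ref{thm:comb} inductively, we need two further closure properties. The parts of them that concern acylindricity are known \cite{MO,ABO}, and they are used in the same way in \cite{KP}.

\begin{lemma}\label{lem:finite-index}
A detecting family $\cP$ for a finite-index normal subgroup $G'\trianglelefteq G$ is also a detecting family for $G$.
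\end{lemma}

\begin{proof}
Let $Y'=S'\cup\cP$, where $S'$ is a finite generating set of $G'$. Every $G$-conjugate of a member of $\cP$ is an absolutely elliptic subgroup of $G'$, so it is bounded in $\dist_{Y'}$. Rewriting words using a finite transversal, we see that the inclusion $(G',\dist_{Y'})\to(G,\dist_{S\cup\cP})$ is a quasiisometry. If two elements of the same coset of $G'$ move a pair of points by at most $\eps$, then they differ by an element of $G'$ that moves those points by at most $2\eps$. Hence acylindricity passes to $G$. So does the condition on Morse geodesics, by \ref{M1}.
\end{proof}

\begin{lemma}\label{lem:rel-hyp}
Suppose that $G$ is finitely generated and hyperbolic relative to a finite collection $\cH$. If each $H\in\cH$ has a detecting family $\cP_H$, then $\bigcup_H\cP_H$ is a detecting family for $G$.
\end{lemma}

\begin{proof}
Let $S_H\subset S$ generate $H$, and put $Y_H=S_H\cup\cP_H$ and $Y=S\cup\bigcup_HY_H$. We have $\cH\he(G,S)$, and $S\cup\cH$ is acylindrical \cite[Proposition~5.2]{Osin}. Hence $Y$ is acylindrical by Theorem~\ref{thm:he}(2).

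Suppose that $x$ and $y$ are joined by a uniformly Morse geodesic, and let $p$ be a geodesic between them in $\Cay(G;S\sqcup\cH)$. Replacing each $H$-edge of $p$ by a geodesic in its coset gives a uniform quasigeodesic of $G$ \cite[Proposition~1.14]{Sisto}. By \ref{M1} and \ref{M2}, the inserted geodesics are uniformly Morse in their cosets. Thus the one replacing $e$ has length at most $\lambda\|e\|$, with $\lambda$ uniform. Since $|p|\le\dist_Y(x,y)$, Lemma~\ref{lem:cutting} yields $\dist_S(x,y)\le(1+2\lambda C)\dist_Y(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a subgroup of $G$ \emph{good} if it has a detecting family whose members have the form given in the statement. We show that $G$ is good. Infinite cyclic groups are good, with the empty family. By \ref{M3}, so is any group with a finite-index subgroup $P$ of one of the two stated forms, with family $\{P\}$. In particular, mapping tori of finitely generated free abelian subgroups of $H$ are good.

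Assume first that $H$ is toral relatively hyperbolic. By Lemma~\ref{lem:commensurator}, $E_G(t)$ is good whenever $t$ has height one. By Lemma~\ref{lem:finite-index}, we are free to replace the monodromy by a power. We induct on the Kurosh rank of $H$, and we may assume that $H$ is non-abelian.

\medskip

Suppose that $H$ is one-ended, and let $T$ be as in Proposition~\ref{prop:jsj}. If $v$ is pseudo-Anosov, then by Thurston's theorem $G_v$ is the fundamental group of a finite-volume hyperbolic 3-manifold. It is hyperbolic relative to its cusp subgroups, so it is good by Lemma~\ref{lem:rel-hyp}. The groups $G_e$ of distinct edges at $v$ lie in distinct cusp subgroups, so they intersect trivially.

If $v$ is rigid, then $H_v$ has trivial centre, being a non-abelian subgroup of a toral relatively hyperbolic group. Hence $G_v=H_v\times\sgen{t_v}$ for a unique central element $t_v$ of height one, and $t_{gv}=gt_vg^{-1}$. An edge $e$ at $v$ is determined by $H_e$, so $t_v$ fixes it. Therefore $G_e\cap G_{e'}=\sgen{t_v}$ for distinct edges $e,e'$ at $v$. In summary:
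\begin{equation}\label{eq:two-edges}
\text{if $g\ne1$ fixes two edges at a non-abelian vertex $v$, then $v$ is rigid and $g\in\sgen{t_v}$.}
\end{equation}

If $T$ is a point, then we are done. Otherwise, declare rigid vertices $v$ and $v'$ to be equivalent if $\sgen{t_v}$ and $\sgen{t_{v'}}$ are commensurable, and put each pseudo-Anosov vertex in a class of its own. If $v$ and $v'$ are equivalent and rigid, then a common power of $t_v$ and $t_{v'}$ fixes $[v,v']$. By \eqref{eq:two-edges}, every non-abelian vertex of $[v,v']$ belongs to their class. Thus the union of the stars of the vertices in a class is a subtree, and these subtrees partition the edges of $T$. Let $T'$ be the associated tree, with the non-abelian vertices of $T$, which are leaves of $T'$, removed.

The action on $T'$ is acylindrical. Indeed, suppose that $g\ne1$ fixes a segment $w_0,C_1,w_1,C_2,w_2$, where the $w_i$ are abelian vertices. Then $g$ fixes $[w_0,w_1]\subset C_1$ and $[w_1,w_2]\subset C_2$, and each of these has a non-abelian interior vertex. By \eqref{eq:two-edges} those two vertices are equivalent, contradicting $C_1\ne C_2$.

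The vertex groups of $T'$ are the groups $G_w$ with $w$ abelian, $G_v$ with $v$ pseudo-Anosov, and $E_G(t_v)$ with $v$ rigid. All are good. Every edge group lies in a polycyclic group $G_w$, so it is finitely generated. It is either a cusp subgroup $\Z\rtimes\Z$, or a subgroup of some $E_G(t_v)$ that contains $t_v$. In both cases its centre is non-trivial. Hence $G$ is good by Theorem~\ref{thm:comb}.

\medskip

Now suppose that $H$ is freely decomposable. In case (2) of Proposition~\ref{prop:free-product}, $G$ is good by induction and Lemma~\ref{lem:rel-hyp}. In case (1), $G$ acts on a tree $T$ whose edge groups are cyclic, generated by elements $t_e$ of height one. The vertex groups $G_v$ are mapping tori of proper free factors, so they are good by induction. The tree of cylinders is acylindrical, with vertex groups $G_v$ and $E_G(t_e)$, and edge groups $E_{G_v}(t_e)$. By Lemma~\ref{lem:commensurator}, applied in $G_v$, the edge groups are finitely generated and have non-trivial centre. Theorem~\ref{thm:comb} completes the induction.

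\medskip

If $H$ is only virtually toral relatively hyperbolic, then it has a characteristic toral relatively hyperbolic subgroup $H'$ of finite index. For suitable $n$, the subgroup $H'\rtimes n\Z$ is normal in $G$, and we apply Lemma~\ref{lem:finite-index}. If $H$ is free of infinite rank, then $G$ is hyperbolic relative to finitely many \{f.g.\ free\}-by-cyclic subgroups \cite[Theorem~6.1]{Linton}, and we apply Lemma~\ref{lem:rel-hyp}. Thus $G$ is good, which proves everything except the second sentence of (1).

That sentence holds for the groups we started from, and it is preserved by Lemma~\ref{lem:finite-index}. Suppose that $X$ is bounded after an application of Theorem~\ref{thm:comb} or Lemma~\ref{lem:rel-hyp}. Then $G$ has bounded orbits on the tree or on the relative Cayley graph, so $G$ is itself a vertex group or a peripheral subgroup. The family already found for that subgroup gives an equivalent generating set, so by induction one of its members has finite index.
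\end{proof}

\section{Contraction and stability}

We first record the proof of the corollary, which is the same as in \cite[\S5]{KP}.

\begin{proof}[Proof of Corollary~\ref{cor:mltg}]
Theorem~\ref{thm:main}(3) says that $G$ is Morse detectable, so it is Morse local-to-global by \cite[Theorem~4.18]{RST}. A finitely generated subgroup is stable exactly when its geodesics are uniformly Morse quasigeodesics in $G$. By Theorem~\ref{thm:main}(3), this happens exactly when they are uniform quasigeodesics in $X$.
\end{proof}

\subsection{Strong contraction}

A subset $A$ of a geodesic space is \emph{strongly contracting} if balls disjoint from $A$ have uniformly bounded image under the closest-point projection $\pi_A$. This property is invariant under finite Hausdorff distance. It implies that $A$ is quasiconvex, that $\pi_A$ is coarsely Lipschitz, and that there is $D$ such that
\begin{equation}\label{eq:constrict}
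\text{if $\dist(\pi_Ax,\pi_Ay)>D$, then every geodesic $[x,y]$ comes $D$-close to $\pi_Ax$ and $\pi_Ay$;}
\end{equation}
see \cite[\S2]{ACT}. An element is strongly contracting if its orbits are.

\begin{proof}[Proof of Theorem~\ref{thm:gersten}]
The subgroup $\sgen{a,b,c}$ is free and normal, with $t^{-1}bt=ab$ and $t^{-1}ct=a^2c$. The group $G$ is also a double HNN extension of $\sgen{a,t}\cong\Z^2$ with stable letters $b$ and $c$. In the Bass--Serre tree, the axis of $b$ has consecutive edges with stabilisers $\sgen t$ and $\sgen{ta}$. Thus $b$ fixes no vertex and preserves no cylinder. It is loxodromic for the acylindrical action on the tree of cylinders, so it is Morse by \ref{M4}.

Let $G$ act properly and coboundedly on a geodesic space with basepoint $o$, and write $|g|=\dist(o,go)$. Since $\sgen t$ is a retract of $G$, the limit $\tau=\lim|t^n|/n$ is positive. Suppose for a contradiction that $A=\sgen bo$ is strongly contracting.

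We first show that $B=\sup_{n\ge0}\dist(o,\pi_At^no)$ is finite. If not, then by \eqref{eq:constrict} and quasiconvexity, the geodesics $[o,t^no]$ have arbitrarily long initial segments in a fixed neighbourhood of $A$. The points $o$ and $t^no$ are at distance $|t|$ from $to$ and $t^{n+1}o$. Hence their projections to $tA$ are uniformly close to $to$ and $t\pi_At^no$, and so the same geodesics have arbitrarily long initial segments in a fixed neighbourhood of $tA$. By properness, $b^{-i}tb^j$ lies in a fixed finite set for infinitely many pairs $(i,j)$. This gives $(ab)^m=t^{-1}b^mt=b^{m'}$ for some $(m,m')\ne(0,0)$, which is impossible in $\sgen{a,b,c}$.

Fix $N\ge1$ with $|b^N|>2B+D$. For $n\ge1$, consider the points $x_k=b^kt^{2^kn}o$, where $0\le k\le N$. The projections of $x_0$ and $x_N$ are $B$-close to $o$ and $b^No$, so $[x_0,x_N]$ comes within $B+D$ of $o$. Therefore
\[
\dist(x_0,x_N)\,\ge\,|t^n|+|t^{2^Nn}|-|b^N|-2(B+D),
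\]
and hence $\liminf_n\frac1n\dist(x_0,x_N)\ge(2^N+1)\tau$. On the other hand, for every $m$ we have
\[
t^{-m}bt^{2m}\,=\,t^{-m}(ta)^{2m}b\,=\,(ta^2)^mb\,=\,ct^mc^{-1}b.
\]
Taking $m=2^kn$ gives $\dist(x_k,x_{k+1})\le|t^{2^kn}|+2|c|+|b|$. Summing over $k<N$, we find that $\limsup_n\frac1n\dist(x_0,x_N)\le(2^N-1)\tau$. This contradicts $\tau>0$.
\end{proof}

\subsection{Morse boundary}

Let $A=\sgen{a,b,c,d\mid[a,b],[b,c],[c,d]}$. The Bass--Serre tree $T_A$ of the splitting
\[
A=\sgen{a,b,c}*_{\sgen{b,c}}\sgen{b,c,d}
\]
is acylindrical, because segments of length two have stabiliser conjugate to $\sgen b$ or $\sgen c$ according to the type of their midpoint. By Theorem~\ref{thm:comb}, the two vertex groups, which are copies of $F_2\times\Z$, form a detecting family for $A$. Let $Y_A$ be the corresponding generating set, so that $\Cay(A;Y_A)$ is quasiisometric to $T_A$. Put
\[
x=ad,\qquad y=d^2a^2,\qquad w=x^2y^2,\qquad K=\sgen{x,y}.
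\]

\begin{lemma}\label{lem:K}
The subgroup $K$ is free on $S_K=\{x,y\}$, is malnormal in $A$, and quasiisometrically embeds in $T_A$. Moreover, $E_A(w)=\sgen w$, and there is $C$ such that $|k|_{S_K\cup\sgen w}\le C|k|_{Y_A\cup\sgen w}$ for all $k\in K$.
\end{lemma}

\begin{proof}
The Stallings graph of $K$ in the free group $F=\sgen{a,d}$ has five vertices, with $a$-edges $3\to4\to0\to1$ and $d$-edges $1\to0\to2\to3$. It has rank two and contains no loop labelled by a power of $a$ or of $d$. Hence $K$ acts freely on the Bass--Serre tree of $\sgen a*\sgen d$, which is a subtree of $T_A$. As $K$ is finitely generated, its orbit maps are quasiisometric embeddings.

Away from the diagonal, the edges of the fibre product of this graph with itself form the two arcs
\[
(3,4)\to(4,0)\to(0,1)\to(2,0)\to(3,2),\qquad(2,1)\to(3,0)\to(4,1)
\]
and their mirror images. These four arcs are disjoint, so $K$ is malnormal in $F$. Let $\rho\colon A\to F$ be the retraction killing $b$ and $c$. Suppose that $gkg^{-1}\in K$, where $g\in A$ and $1\ne k\in K$. Applying $\rho$ shows that $\rho(g)\in K$ and that $\rho(g)^{-1}g$ centralises $k$. The centraliser of the loxodromic element $k$ is cyclic, so $\rho$ is injective on it. Thus $g=\rho(g)\in K$, and $K$ is malnormal in $A$. Since $w$ is not a proper power in $K$, it follows that $E_A(w)=\sgen w$.

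Apply Lemma~\ref{lem:tracking} to the reduced word in $S_K$ representing $k$. We obtain a sequence $1=k_0,\dots,k_n=k$ in $K$ with $n=|k|_{Y_A\cup\sgen w}$, in which consecutive terms are uniformly close in the word metric of $A$, either to each other or to a coset of $\sgen w$. In the second case, translate so that $k_j=1$. The coset is then one of finitely many $g\sgen w$. If $g\notin K$, then $K\cap g\sgen wg^{-1}=1$, so every bounded neighbourhood of $g\sgen w$ contains only finitely many elements of $K$. If $g\in K$, then the coset lies in $K$. In all cases $\dist_{S_K\cup\sgen w}(k_j,k_{j+1})$ is uniformly bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Let $A'$ be a second copy of $A$, and consider the doubles
\[
G=A*_{\sgen w}A',\qquad\Sigma=K*_{\sgen w}K'=\sgen{x,y,x',y'\mid x^2y^2=x'^2y'^2}.
\]
By normal forms, $\Sigma\le G$. It is the fundamental group of the closed non-orientable surface of Euler characteristic $-2$.

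Let $h\colon G\to\Z$ send all eight generators to $1$. The kernel of $h|_A$ is free of rank three, being the Bestvina--Brady group of a path with three edges. Since $h(w)=12$, the group $\ker h$ acts on the Bass--Serre tree $T$ of $G$ cocompactly, with trivial edge stabilisers and with vertex stabilisers $F_3$. Hence $\ker h$ is free of finite rank.

The group $G$ is hyperbolic relative to the mapping tori of the maximal polynomially growing subgroups of $\ker h$ \cite{Ghosh,DL}. Each of $\sgen{a,b}$, $\sgen{b,c}$ and $\sgen{c,d}$ is parabolic, and distinct peripheral subgroups have finite intersection. Thus $A$ lies in a single peripheral subgroup. The same holds for $A'$, and $A\cap A'$ is infinite, so $G$ is itself peripheral. That is, the monodromy grows polynomially.

As $\sgen w$ is malnormal in $A$, the action on $T$ is acylindrical, and Section~\ref{sec:comb} applies with $\cE_v=\cE=\{\sgen w\}$. Let $Y$ be the resulting generating set, enlarged to contain $w$ and $S_\Sigma=\{x,y,x',y'\}$. A normal form for $\sigma\in\Sigma$ is also a normal form in $G$. By \eqref{eq:distance}, the sum of the lengths of its syllables, measured in $Y_A\cup\sgen w$ or $Y_{A'}\cup\sgen w$, is at most a fixed multiple of $|\sigma|_{Y\cup\sgen w}$. Lemma~\ref{lem:K} therefore gives $C$ with
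\[
|\sigma|_{S_\Sigma\cup\sgen w}\,\le\, C|\sigma|_{Y\cup\sgen w}\,\le\, C|\sigma|_Y.
\]
Let $p$ be a geodesic from $1$ to $\sigma$ in $\Cay(\Sigma;S_\Sigma\sqcup\sgen w)$. Its $\sgen w$-edges lie in distinct cosets, and $\sgen w\he(G,Y)$ by Proposition~\ref{prop:uncone}. By Lemma~\ref{lem:cutting},
\[
|\sigma|_{S_\Sigma}\,\le\, C'\big(|p|+|\sigma|_Y\big)\,\le\, C'(C+1)|\sigma|_Y.
\]

Thus $\Sigma$ quasiisometrically embeds in $X=\Cay(G;Y)$. The hyperbolic plane does not quasiisometrically embed in a tree, so $X$ is not a quasitree. By Corollary~\ref{cor:mltg}, $\Sigma$ is stable, and hence its boundary circle embeds in the Morse boundary of $G$ \cite[\S4]{Cordes}.
\end{proof}

\begin{remark}\label{rem:gap}
The conclusion does not depend on which products are coned off. Any finite collection $\mathcal Q$ of product subgroups is bounded in $\dist_Y$, so $\Sigma$ also quasiisometrically embeds in $\Cay(G;S\cup\mathcal Q)$. Passing to a finite-index subgroup gives an example with unipotent monodromy.

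The proof of \cite[Proposition~3.6]{KP} uses that a path leaving a thickened vertex space must return near its point of departure. This can fail when vertex spaces are glued along axial lines, just as it does when the hyperbolic plane is assembled from trees glued along lines. Hyperbolicity of $X$ is deduced in \cite{KP} from that proposition. Theorem~\ref{thm:main} shows that it is true nonetheless.
\end{remark}

\end{document}
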